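\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathtools}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Global attractivity of the stationary state]{Global attractivity of the stationary state of an aggregation equation with degenerate diffusion and bounded attractive potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An aggregation equation with degenerate diffusion of exponent $m\geq2$ and a bounded attractive potential is known to have at most one stationary solution of given mass up to a translation. For $m>2$, we prove in arbitrary dimensions that this state attracts every solution with bounded initial datum of finite second moment. We assume neither symmetry nor small energy of the datum, and the attraction may decay arbitrarily fast. For quadratic diffusion, we prove convergence for all subcritical diffusion coefficients in one dimension, and for coefficients below a constant depending only on the potential in higher dimensions. In every dimension and for every subcritical coefficient, we show that no solution decays to zero.
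\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the long-time behaviour of probability densities solving
\begin{equation}
\label{eq1}
\partial_t\rho=\nabla\cdot(\rho\nabla(\varepsilon\rho^{m-1}-G\ast\rho))
\end{equation}
in $\R^N$, where $m\geq2$, $\varepsilon>0$ and $G$ is a bounded attractive potential with $\|G\|_{L^1}=1$. The equation is the Wasserstein gradient flow \cite{AGS} of the energy
\begin{equation}
\label{eq2}
E[\rho]=\frac{\varepsilon}{m}\int_{\R^N}\rho^m\,dx-\frac12\int_{\R^N}(G\ast\rho)\rho\,dx.
\end{equation}

The stationary solutions of \eqref{eq1} are well understood. They are radially decreasing up to a translation \cite{CHVY}, and global minimizers of $E$ exist if $m>2$, or if $m=2$ and $\varepsilon<1$ \cite{Bed}. For $m=2$, it is shown in \cite{BDF} that there is no stationary solution if $\varepsilon\geq1$, and that for $N=1$ and $\varepsilon<1$ there is exactly one up to a translation. The main theorem of Kaib \cite{Kaib} extends this uniqueness to all dimensions. Delgadino, Yan and Yao \cite{DYY} then proved uniqueness for all $m\geq2$ and constructed attractive potentials for which it fails if $1<m<2$.

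Whether the unique stationary solution describes the long-time behaviour is left open in \cite{Kaib}; see also \cite{CCY,Shu1}. The difficulty is tightness. Since $G$ is bounded, the energy does not prevent a solution from splitting into clumps that drift apart, or from sending a thin cloud of mass to infinity.

For the Newtonian potential, convergence is proved in \cite{KY} for radial solutions by mass comparison, and in \cite{CHVY} for general solutions in the plane, where the potential is confining. The closest result for bounded potentials is due to Shu \cite{Shu1}. It gives convergence with an algebraic rate for $N=1$ and $m>2$, if the initial datum is even, compactly supported and of subcritical energy, and if the force is bounded from below by $c(1+|x|)^{-a}$ with $a<m$. The last condition requires a corner of the potential at the origin, so the potentials in \cite{Shu1} differ from those in \cite{Kaib} and here. Tightness of radial solutions for $N=2$ is studied in \cite{Shu2}. Recently, Deng proved a spectral gap at the stationary solution \cite{Deng1} and deduced exponential convergence for $N=1$, $m>2$, a class of compactly supported data and potentials which grow at infinity \cite{Deng2}. For $m=2$, $N=1$ and integrable $G$, Di Francesco and Jaafra \cite{DJ} obtained a local stability result. They also conjectured that solutions with a large initial second moment decay to zero even when $\varepsilon<1$.

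Here, we strengthen the uniqueness theorems of \cite{Kaib,DYY} to global attractivity for the potentials of \cite{Kaib}, subject to a regularity condition. For $m>2$ this is done in all dimensions and for all $\varepsilon>0$. For $m=2$ it is done for all $\varepsilon<1$ if $N=1$, and for $\varepsilon\leq\varepsilon_*(G,N)$ if $N\geq2$. For $m=2$, every $N$ and every $\varepsilon<1$, we show that the energy of each solution becomes negative in finite time. Hence, the decay conjectured in \cite{DJ} does not occur for these potentials. We do not prove full convergence if $m=2$, $N\geq2$ and $\varepsilon_*<\varepsilon<1$.

The main step is to construct a functional which differs from the second moment by a bounded amount and whose growth is controlled by the dissipation of $E$. The second moment itself does not have this property, since it can increase whenever a clump relaxes, and there may be infinitely many clumps of arbitrarily small mass. Near a light clump, we replace the second moment by the squared Wasserstein distance to the stationary solution of the same mass. Near a heavy clump, we flatten the weight $|x|^2$. The places where this is done are selected by a maximization, so no clump has to be followed in time.

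Some ingredients are borrowed. A convex weight which is flat near the origin, and whose moment grows only through the mass in an annulus, is used in \cite{Shu1}. The estimate for a single light clump is a displacement convexity inequality in the spirit of \cite{McCann,CMV}. Testing with a Brenier potential to gain integrability of a pressure is the device of \cite{Serre}. The passage from a moment bound to convergence follows \cite{CHVY}.

Section \ref{main} contains the assumptions and the results. In Section \ref{stationary} we study how stationary solutions depend on their mass, and in Section \ref{dissipation} we describe densities with small dissipation. Section \ref{transport} treats a single light clump, and Section \ref{moment} proves the bound for the second moment. Section \ref{quadratic} contains the additional arguments for $m=2$. Convergence is deduced in Section \ref{convergence}, and the remaining case is discussed in Section \ref{discussion}.

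\section{Notation and main results}
\label{main}
We always assume that $m\geq2$, that $\varepsilon<1$ if $m=2$, and that
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $G\geq0$ and $\supp G=\R^N$,
\item $G\in W^{1,1}(\R^N)\cap L^\infty(\R^N)\cap C^2(\R^N)$ and $\|G\|_{L^1}=1$,
\item $G(x)=g(|x|)$ with $g'(r)<0$ for $r>0$,
\item\label{G4} $g''(0)<0$ and $g(r)\to0$ as $r\to\infty$,
\item\label{G5} $D^2G$ is bounded and, if $m>2$, $G\in C^\infty(\R^N\setminus\{0\})$.
\end{enumerate}
Conditions \ref{G1}--\ref{G4} are those of \cite{Kaib}. The bound on $D^2G$ makes the evolution well-posed and implies $\nabla G(x)\to0$ as $|x|\to\infty$. Smoothness is only needed to quote \cite{DYY}. We put $W=G(0)-G\geq0$ and note that $\nabla W(z)$ is a positive multiple of $z$ for $z\neq0$.

We write $\mathcal P$ for the probability densities on $\R^N$, $\mathcal P_2$ for those with finite second moment, and $d_2$ for the Wasserstein distance. Integrals without a domain are over $\R^N$. In double integrals the variables are $x$ and $x'$ unless indicated otherwise, $z=x-x'$, and $\rho\rho$ stands for $\rho(x)\rho(x')\,dx\,dx'$. The pressure, the flux and the dissipation are
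\begin{equation*}
P(\rho)=\varepsilon\frac{m-1}{m}\rho^m,\qquad j=-\nabla P(\rho)-\rho\nabla W\ast\rho,\qquad D[\rho]=\int\frac{|j|^2}{\rho},
\end{equation*}
with $D[\rho]=\infty$ if $P(\rho)\notin W^{1,1}$. Thus $\|j\|_{L^1}\leq D[\rho]^{1/2}$ for $\rho\in\mathcal P$. A stationary solution is a bounded integrable $\rho\geq0$ with $j=0$.

We use the following result, which is \cite[Theorems 1, 10, 12 and 13]{Kaib} combined with \cite[Theorem 1.1]{DYY}. Let $\tau>0$, with $\tau<1$ if $m=2$. Then there is a continuous, compactly supported and radially non-increasing $\sigma_\tau\in\mathcal P$ whose translates are, for $\varepsilon=\tau$, precisely the stationary solutions in $\mathcal P$ and precisely the minimizers of $E$ in $\mathcal P$. Its energy is negative.

By the solution of \eqref{eq1} with initial datum $\rho_0\in L^\infty\cap\mathcal P_2$ we mean the gradient flow of $E$; see Lemma \ref{known}.

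\begin{thm}
\label{mainthm}
Let $G$ satisfy \ref{G1}--\ref{G5}. There is $\varepsilon_*\in(0,1)$, depending only on $G$ and $N$, with the following property. Suppose that
\begin{enumerate}[label=(\roman*)]
\item\label{case1} $m>2$, $N\geq1$ and $\varepsilon>0$, or
\item\label{case2} $m=2$, $N\geq1$ and $0<\varepsilon\leq\varepsilon_*$, or
\item\label{case3} $m=2$, $N=1$ and $0<\varepsilon<1$.
\end{enumerate}
Then, for every $\rho_0\in L^\infty\cap\mathcal P_2$ there is $x_\infty\in\R^N$ such that the solution of \eqref{eq1} satisfies
\begin{equation*}
\lim_{t\to\infty}\|\rho(t)-\sigma_\varepsilon(\cdot-x_\infty)\|_{L^p}=0\qquad\text{for all }1\leq p\leq\infty.
\end{equation*}
In the cases \ref{case1} and \ref{case2}, the second moment of $\rho(t)$ is bounded uniformly in time and $x_\infty=\int x\rho_0$. In case \ref{case2}, we have $\int|x|^2\rho(t)\leq\int|x|^2\rho_0+C(G,N)$ for all $t\geq0$.
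\end{thm}

The second result holds in the whole range of \cite[Theorem 1]{Kaib}.

\begin{thm}
\label{nodecay}
Let $G$ satisfy \ref{G1}--\ref{G5}, $m=2$, $N\geq1$ and $0<\varepsilon<1$. For every $\rho_0\in L^\infty\cap\mathcal P_2$ there is $t_0$ with $E[\rho(t_0)]<0$. In particular, $\|\rho(t)\|_{L^2}^2\geq2|E[\rho(t_0)]|$ for $t\geq t_0$. Moreover, there are $M\in(0,1]$, $t_n\to\infty$ and $x_n\in\R^N$ such that $\rho(t_n,\cdot+x_n)\to M\sigma_\varepsilon$ locally uniformly.
\end{thm}

\section{Solutions and stationary solutions}
\label{stationary}
We begin with known facts. Since $D^2G$ is bounded, $E$ is semiconvex along generalized geodesics, so the gradient flow and its energy identity are provided by \cite[Sections 10.4 and 11.2]{AGS}. Part (iii) below holds for porous medium equations with a bounded drift; see \cite{KZ} for the uniform bound and \cite[Theorem A]{HZ} for the H\"older estimate.

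\begin{lem}
\label{known}
For $\rho_0\in L^\infty\cap\mathcal P_2$ there is a unique gradient flow $\rho\in C([0,\infty);\mathcal P_2)$ of $E$ starting from $\rho_0$. It has the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\partial_t\rho+\nabla\cdot j=0$ in the sense of distributions, and the center of mass is constant.
\item $E[\rho(t)]+\int_0^tD[\rho(t')]\,dt'=E[\rho_0]$. In particular, $\int_0^\infty D[\rho(t)]\,dt<\infty$.
\item $\rho$ is bounded on $[0,\infty)\times\R^N$ and uniformly continuous on $[1,\infty)\times\R^N$.
\end{enumerate}
\end{lem}

We fix a solution and denote by $\mathcal K$ the set of all translates of the densities $\rho(t)$, $t\geq1$. This family is uniformly bounded and uniformly equicontinuous.

If $\varphi$ is locally Lipschitz with $|\nabla\varphi|\leq C(1+|x|)$, then $\frac{d}{dt}\int\varphi\rho=\int\nabla\varphi\cdot j$, and
\begin{equation}
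\label{weak}
\int\nabla\varphi\cdot j=-\int\nabla\varphi\cdot\nabla P(\rho)-\frac12\iint\big(\nabla\varphi(x)-\nabla\varphi(x')\big)\cdot\nabla W(z)\,\rho\rho.
\end{equation}
The integrand of the double integral is non-negative for convex $\varphi$. In particular,
\begin{equation}
\label{virial}
\frac{d}{dt}\int|x|^2\rho=2\int x\cdot j\leq2N\int P(\rho).
\end{equation}

The stationary solutions of mass $M$ are the translates of $M\sigma_\tau$ with $\tau=\varepsilon M^{m-2}$, and they minimize $E$ among densities of mass $M$.

\begin{lem}
\label{radius}
There is $R_0>1$ such that $\supp\sigma_{\varepsilon M^{m-2}}\subset B_{R_0-1}(0)$ for all $M\in(0,1]$.
\end{lem}
\begin{proof}
Only $m>2$ needs an argument. Let $\rho=M\sigma_{\varepsilon M^{m-2}}$, let $r$ be the radius of its support, and put $I=\int(G\ast\rho)\rho$. On the support, $G\ast\rho-\varepsilon\rho^{m-1}$ equals a constant $\ell$.

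The inequality $-\int z\cdot\nabla G(z)k(z)\,dz\leq N\int Gk$ holds for indicator functions $k$ of centered balls by the divergence theorem. Hence, it holds for the radially non-increasing function $k=\rho\ast\rho$. Now \eqref{weak} with $\varphi=|x|^2$ and $j=0$ gives $\int P(\rho)\leq I/2$, so that
\begin{equation*}
\ell M=I-\varepsilon\int\rho^m\geq\frac{m-2}{2(m-1)}I.
\end{equation*}
Moreover, $I\geq-2E[\rho]\geq-2E[M\sigma_\varepsilon]\geq-2M^2E[\sigma_\varepsilon]$. Thus $\ell\geq cM$ with $c>0$ independent of $M$. On the other hand, for $|x|=r$,
\begin{equation*}
\ell=(G\ast\rho)(x)\leq Mg(r/2)+\sup_{|x'|\geq r/2}\rho(x')\leq M\big(g(r/2)+|B_{r/2}|^{-1}\big).
\end{equation*}
This bounds $r$.
\end{proof}

Replacing $\rho$ and $G$ by $l^N\rho(l\,\cdot)$ and $l^NG(l\,\cdot)$ and rescaling time changes $\varepsilon$ into $\varepsilon l^{N(2-m)}$. This preserves our assumptions and statements. By \ref{G4}, we may therefore assume from now on that
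\begin{equation}
\label{convex}
D^2W\geq\lambda\,\mathrm{Id}\quad\text{on }\overline{B_{12}(0)}\quad\text{for some }\lambda>0.
\end{equation}
Define
\begin{equation*}
\mathcal E_\tau[\sigma]=\frac\tau m\int\sigma^m+\frac12\iint W(z)\,\sigma\sigma,\qquad e(\tau)=\mathcal E_\tau[\sigma_\tau]=\min_{\mathcal P}\mathcal E_\tau.
\end{equation*}

\begin{lem}
\label{small}
For every $\alpha\in(0,\frac14]$ there is $\tau_0\in(0,1)$ such that, for all $\tau,\tau'\in(0,\tau_0]$,
\begin{equation*}
e(\tau)\leq\alpha,\qquad\supp\sigma_\tau\subset B_\alpha(0),\qquad d_2(\sigma_\tau,\sigma_{\tau'})\leq\alpha\,|\log(\tau/\tau')|.
\end{equation*}
\end{lem}
\begin{proof}
Testing with uniform densities on small balls shows that $e(\tau)\to0$ as $\tau\to0$. On $\supp\sigma_\tau$, the function $\tau\sigma_\tau^{m-1}+W\ast\sigma_\tau$ is constant. Integration against $\sigma_\tau$ shows that the constant is at most $me(\tau)$. Half of the mass lies in $\{x':x\cdot x'\leq0\}$, so $(W\ast\sigma_\tau)(x)\geq W(x)/2$. Hence $W\leq2me(\tau)$ on the support, which proves the second claim.

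Let $S_s$ and $I_s$ be the values of $\frac1m\int\sigma^m$ and $\frac12\iint W\sigma\sigma$ along the displacement interpolation from $\sigma_\tau$ at $s=0$ to $\sigma_{\tau'}$ at $s=1$, and let $d=d_2(\sigma_\tau,\sigma_{\tau'})$. If $\nabla u$ is the optimal map, then by \cite[Theorem 4.4]{McCann}, the log-concavity of the determinant and H\"older's inequality,
\begin{equation*}
S_s=\frac1m\int\sigma_\tau^m\det\big((1-s)\mathrm{Id}+sD^2u\big)^{1-m}\leq S_0^{1-s}S_1^s.
\end{equation*}
Both densities are centered, so \eqref{convex} gives $I_s\leq(1-s)I_0+sI_1-\frac\lambda2s(1-s)d^2$. Since $\tau S_s+I_s$ is minimal at $s=0$, we obtain
\begin{equation*}
\frac\lambda2d^2\leq\tau S_0\log(S_1/S_0)+I_1-I_0.
\end{equation*}
We add the same inequality with $\tau$ and $\tau'$ interchanged. With $a=\tau S_0$, $b=\tau'S_1$, $q=\log(a/b)$ and $\delta=\log(\tau/\tau')$, this yields $\lambda d^2\leq(a-b)(\delta-q)$. Here $a-b=\kappa q$ with $0\leq\kappa\leq\max\{a,b\}\leq e(\tau_0)$. Therefore $\lambda d^2\leq e(\tau_0)\delta^2/4$.
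\end{proof}

\section{Densities with small dissipation}
\label{dissipation}
\begin{lem}
\label{limit}
If $\rho_n\in\mathcal K$ and $D[\rho_n]\to0$, then a subsequence converges locally uniformly to a stationary solution $\rho_\infty$ of mass $M\in[0,1]$, and $\nabla W\ast\rho_n\to\nabla W\ast\rho_\infty$ locally uniformly.
\end{lem}
\begin{proof}
A limit exists by the Arzel\`a--Ascoli theorem. The convolutions converge because $\nabla W$ vanishes at infinity. The fluxes tend to zero in $L^1$, so the flux of $\rho_\infty$ vanishes.
\end{proof}

The mass which surrounds a clump is bounded linearly by the dissipation, and is therefore integrable in time.

\begin{lem}
\label{dust}
For all $\delta,L>0$ there is $C_{\delta,L}$ with the following property. If $\rho\in\mathcal K$ and $\int_{B_L(x_0)}\rho\geq\delta$, then there is $x_1\in\R^N$ with
\begin{equation*}
\int_{B_L(x_0)\setminus B_{R_0}(x_1)}\rho\leq C_{\delta,L}\,D[\rho].
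\end{equation*}
\end{lem}
\begin{proof}
Otherwise, there are $\rho_n\in\mathcal K$ which satisfy the hypothesis for a fixed $x_0$ and violate the conclusion, with constant $n$, for every $x_1$. Then $D[\rho_n]\to0$, and the limit $\rho_\infty$ from Lemma \ref{limit} has positive mass. We translate so that $\rho_\infty$ is centered at the origin. Put $r_0=R_0-1$ and choose $r_1>R_0$ with $B_L(x_0)\subset B_{r_1}(0)$.

By Lemma \ref{radius}, we have $\rho_\infty=0$ and $\partial_r(W\ast\rho_\infty)>0$ on the annulus $r_0\leq|x|\leq r_1$. Write $\rho=\rho_n$, $V=W\ast\rho$, $p=\varepsilon\rho^{m-1}$ and $P=P(\rho)$. There is $c>0$ such that $\partial_rV\geq c$ and $p\leq c/2$ on the annulus for all large $n$. For a unit vector $\omega$, define
\begin{equation*}
\zeta(r\omega)=\big((p+V)(r\omega)-(p+V)(r_0\omega)\big)_+,\qquad r_0\leq r\leq r_1.
\end{equation*}
This function is bounded uniformly in $n$, and $\zeta\geq c/2$ for $r\geq R_0$.

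Along almost every ray, $P$ is absolutely continuous. Since $P\,\frac{dp}{dP}=P/\rho$ extends continuously to $P=0$, the product $\zeta^2P$ is a $C^1$ function of $(P,V)$ on each ray, and
\begin{equation*}
\partial_r(\zeta^2P)=-\zeta^2\rho\,\partial_rV-\zeta\,(\zeta+2P/\rho)\,j\cdot\omega.
\end{equation*}
We integrate over $(r_0,r_1)$ and use $\zeta(r_0\omega)=0$ to get $c\int\zeta^2\rho\,dr\leq C\int\zeta|j|\,dr$. By the Cauchy--Schwarz inequality, $\int\zeta^2\rho\,dr\leq C\int|j|^2/\rho\,dr$. Integration over $\omega$ gives $\int_{R_0\leq|x|\leq r_1}\rho_n\leq CD[\rho_n]$ with $C$ independent of $n$. This contradicts the choice of $\rho_n$ for $x_1=0$.
\end{proof}

\section{An estimate for light clumps}
\label{transport}
Let $\alpha\in(0,\frac14]$, and let $\sigma\in\mathcal P$ have center of mass $0$ and support in $\overline{B_\alpha(0)}$. For a bounded $f\geq0$ with mass $M$ and support in a ball $B_6(y)$, define
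\begin{equation*}
T(f,\sigma)=\sup_\pi\int x\cdot x'\,d\pi(x,x'),
\end{equation*}
where $\pi$ runs over the couplings of $f$ and $M\sigma$. Since $\sigma$ is centered, $x$ may be replaced by $x-y$ in the integrand. Using the product coupling for the lower bound, and gluing couplings for the last inequality, we get
\begin{equation}
\label{Tbounds}
0\leq T(f,\sigma)\leq6\alpha M,\qquad|T(f,\sigma)-T(f,\sigma')|\leq6M\,d_2(\sigma,\sigma').
\end{equation}

If $M>0$, Brenier's theorem \cite{Brenier} gives a convex, $\alpha$-Lipschitz function $u$ on $\R^N$ whose gradient pushes $f$ forward to $M\sigma$. We normalize it by $\int u^*\sigma=0$, where $u^*$ is the Legendre transform, and call it the potential of $(f,\sigma)$. From $x\cdot x'\leq u(x)+u^*(x')$ we obtain $u\geq0$ and
\begin{equation}
\label{dual}
T(f,\sigma)=\int uf,\qquad T(\tilde f,\sigma)\leq\int u\tilde f\quad\text{for all }\tilde f.
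\end{equation}
With \eqref{Tbounds} it follows that $0\leq u\leq18\alpha$ on $B_6(y)$. If $M=0$, we take $u=\alpha|x-y|$, which satisfies these bounds, and satisfies \eqref{dual} for every such $\sigma$.

By $D^2u$ and $\Delta u\geq0$ we denote the second derivatives in the sense of Alexandrov. According to \cite[Theorem 4.4]{McCann},
\begin{equation}
\label{MA}
f=M\sigma(\nabla u)\det D^2u\qquad\text{a.e.\ on }\{f>0\}.
\end{equation}
The distributional Laplacian of $u$ dominates $\Delta u$. By mollification and Fatou's lemma,
\begin{equation}
\label{parts}
\int\nabla u\cdot\nabla h\leq-\int h\,\Delta u
\end{equation}
for every compactly supported $h\in W^{1,1}$ with $h\geq0$.

\begin{lem}
\label{clump}
Let $\tau_0$ be as in Lemma \ref{small} and let $f$ be as above, with $M>0$ and $\tau=\varepsilon M^{m-2}\leq\tau_0$. Let $u$ be the potential of $(f,\sigma_\tau)$ and put $\hat z=\nabla u(x)-\nabla u(x')$. Then, for every measurable set $Z$,
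\begin{equation*}
\begin{aligned}
&\int(N-\Delta u)P(f)-\frac12\iint(z-\hat z)\cdot\nabla W(z)\,ff\\
&\qquad\leq-\frac1{m-1}\int_ZP(f)-\frac\lambda{16}\iint_{|z|\geq1}ff+m\alpha M\int_Zf.
\end{aligned}
\end{equation*}
\end{lem}
\begin{proof}
The inequalities $e^s\geq1+s$ and $\log s\leq s-1$ imply $(\det D^2u)^{1-m}\geq1+(m-1)(N-\Delta u)$. Hence \eqref{MA} gives
\begin{equation*}
\int(N-\Delta u)P(f)\leq\frac\varepsilon m\int(M\sigma_\tau)^m-\frac\varepsilon m\int f^m.
\end{equation*}
By \eqref{convex}, $-(z-\hat z)\cdot\nabla W(z)\leq W(\hat z)-W(z)-\frac\lambda2|z-\hat z|^2$. Since $|\hat z|\leq\frac12$, the left-hand side in the lemma is at most
\begin{equation*}
M^2\big(e(\tau)-\mathcal E_\tau[\nu]\big)-\frac\lambda{16}\iint_{|z|\geq1}ff,\qquad\nu=f/M.
\end{equation*}
Let $q=\int_Z\nu$. As $W\geq0$ and $m\geq2$,
\begin{equation*}
\mathcal E_\tau[\nu]-\frac\tau m\int_Z\nu^m\geq\mathcal E_\tau[\nu\one_{\R^N\setminus Z}]\geq(1-q)^me(\tau)\geq e(\tau)-m\alpha q.
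\end{equation*}
Multiplication by $M^2$ completes the proof.
\end{proof}

\section{Boundedness of the second moment}
\label{moment}
In this section, $c$ and $C$ denote positive constants depending only on $G$, $N$ and $m$. In particular, they are independent of the parameters $\alpha$, $\tau_0$ and $R$ below. Constants $C'$ may also depend on these parameters, on $\varepsilon$ and on $\mathcal K$.

The number $\alpha\in(0,\frac14]$ is taken small in terms of $G$, $N$ and $m$, as required in the proofs of Lemmas \ref{light} and \ref{key}. We then take $\tau_0$ as in Lemma \ref{small} and so small that
\begin{equation}
\label{tau0}
6N\big(6^N/|B_\alpha|\big)^{m-1}\tau_0\leq\alpha.
\end{equation}
If $m=2$, we define $\varepsilon_*=\tau_0$, assume $\varepsilon\leq\varepsilon_*$ and put $M_0=1$. If $m>2$, we put $M_0=\min\{1,(\tau_0/\varepsilon)^{1/(m-2)}\}$. In both cases,
\begin{equation*}
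\tau(M)\coloneqq\min\{\varepsilon M^{m-2},\tau_0\}
\end{equation*}
equals $\varepsilon M^{m-2}$ for $0<M\leq M_0$.

Let $\Lambda=N^{-1/2}\mathbb Z^N$, so that every point is within distance $\frac12$ of $\Lambda$. Fix $\chi\in C_c^\infty(B_1(0))$ and $\theta\in C_c^\infty(B_6(0))$ with values in $[0,1]$, such that $\chi=1$ on $\overline{B_{1/2}(0)}$ and $\theta=1$ on $B_5(0)$. Write $\chi_k=\chi(\cdot-k)$ and $\theta_y=\theta(\cdot-y)$, and let $\beta$ be the uniform probability density on $B_\alpha(0)$. For $r>0$, define
\begin{equation*}
b_r(x)=\begin{cases}r^2-\frac12|x|^2,&|x|\leq r,\\ \frac12(2r-|x|)_+^2,&|x|\geq r.\end{cases}
\end{equation*}
Then $b_r\in C^{1,1}$, $0\leq b_r\leq r^2$, $|\nabla b_r|\leq r$ and $-\mathrm{Id}\leq D^2b_r\leq\mathrm{Id}$.

Given $R>0$, we call a pair $(X,Y)$ of subsets of $\Lambda$ admissible if distinct points of $X$ have distance at least $8R$, distinct points of $Y$ have distance at least $24$, and $\dist(X,Y)\geq R/2$. If $m=2$, we also require $X=\emptyset$. The distance to the empty set is $+\infty$. The set $X$ will mark the heavy clumps and $Y$ the light ones. Put
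\begin{equation*}
K=\{k\in\Lambda:\dist(k,Y)\geq4,\ \dist(k,X)\geq R/2\}.
\end{equation*}
For $\rho\in L^\infty\cap\mathcal P_2$, let $f_y=\theta_y\rho$ and $M_y=\int f_y$, and define
\begin{align*}
\Phi_X[\rho]&=\sum_{\xi\in X}\Big(2\int b_R(x-\xi)\rho-R^2M_0\Big),\\
\Psi_{X,Y}[\rho]&=\sum_{y\in Y}\Big(\int b_6(x-y)\rho-T(f_y,\sigma_{\tau(M_y)})\Big)-\sum_{k\in K}T(\chi_k\rho,\beta),
\end{align*}
where $T(0,\cdot)=0$. By \eqref{Tbounds}, $|\Psi_{X,Y}|\leq C_0$ with $C_0$ depending only on $N$. We fix $R$ with
\begin{equation}
\label{Rchoice}
R\geq40(R_0+2),\qquad R^2M_0\geq10^4C_0.
\end{equation}
Our modified second moment is
\begin{equation*}
F[\rho]=\int|x|^2\rho+\max_{(X,Y)\text{ admissible}}\big(\Phi_X[\rho]+\Psi_{X,Y}[\rho]\big).
\end{equation*}

The maximum is attained. Indeed, the admissible pairs form a compact subset of $\{0,1\}^\Lambda\times\{0,1\}^\Lambda$. The term $-R^2M_0\#X\in[-\infty,0]$ is upper semicontinuous. The remaining terms form a uniformly convergent series of functions which depend on finitely many coordinates each. Moreover,
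\begin{equation}
\label{Fbounds}
-C_0\leq F[\rho]-\int|x|^2\rho\leq2R^2+C_0,
\end{equation}
and the term $2R^2$ can be omitted if $m=2$.

For the next three lemmas, we fix $\rho\in L^\infty\cap\mathcal P_2$ with $D[\rho]<\infty$ and a maximizing pair $(X,Y)$. We use the sets
\begin{align*}
H&=\{x:\dist(x,X)<R/4\},& S&=\{x:R/4\leq\dist(x,X)<3R\},\\
Z&=\{x\notin H:\dist(x,Y)\geq3\},&\Gamma&=\{(x,x')\notin H\times H:|z|\geq1\}
\end{align*}
and the quantities
\begin{equation*}
s=\int_S\rho,\qquad\Pi=\int_ZP(\rho),\qquad A=\iint_\Gamma|\nabla W(z)|\,\rho\rho.
\end{equation*}
If $m=2$, then $H=S=\emptyset$ and $s=0$.

\begin{lem}
\label{heavy}
Let $m>2$. There is $d_0>0$ such that, if $\rho\in\mathcal K$ and $D[\rho]\leq d_0$, then $s\leq C'D[\rho]$ and
\begin{equation}
\label{lightmass}
\int_{B_6(k)}\rho\leq M_0\qquad\text{for all }k\in\Lambda\text{ with }\dist(k,X)\geq R/2.
\end{equation}
\end{lem}
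\begin{proof}
Comparing $(X,Y)$ with $(X',\emptyset)$, we see that
\begin{equation}
\label{almost}
\Phi_{X'}\leq\Phi_X+2C_0\qquad\text{for every $8R$-separated }X'\subset\Lambda.
\end{equation}
We use Lemma \ref{dust} with $\delta=M_0/4$ and $L=20R$, and choose $d_0$ with $C_{\delta,L}d_0\leq\eta\coloneqq10^{-4}M_0$.

Let $\xi\in X$. Taking $X'=X\setminus\{\xi\}$ in \eqref{almost} gives $\int_{B_{2R}(\xi)}\rho\geq M_0/4$. In particular, $\#X\leq4/M_0$. By Lemma \ref{dust}, there is a ball $B=B_{R_0}(x_1)$ with
\begin{equation}
\label{outside}
\int_{B_{20R}(\xi)\setminus B}\rho\leq C_{\delta,L}D[\rho]\leq\eta.
\end{equation}
This ball carries mass at least $M_0/8$ and meets $B_{2R}(\xi)$, so $B\subset B_{3R}(\xi)$. No other $\xi'\in X$ lies in $B_{18R}(\xi)$, because $B_{2R}(\xi')$ would carry mass at most $\eta$. Hence, we may form $X'$ by replacing $\xi$ with a point $k\in\Lambda$ closest to $x_1$.

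Suppose that $|x_1-\xi|\geq R/8$. For $x\in B$ we then have $|x-\xi|\geq R/10$ and $|x-k|\leq R/20$, so $2b_R(x-k)-2b_R(x-\xi)\geq R^2/200$. Thus
\begin{equation*}
\Phi_{X'}-\Phi_X\geq\frac{R^2M_0}{1600}-2R^2\eta>2C_0,
\end{equation*}
contradicting \eqref{almost}. Therefore $B\subset B_{R/4}(\xi)$. Summing \eqref{outside} over $\xi\in X$ gives the bound for $s$.

Now suppose that \eqref{lightmass} fails at $k$. The ball provided by Lemma \ref{dust} for $x_0=k$ meets $B_6(k)$. Hence $B_{20R}(k)\setminus B_{R/4}(k)$ carries mass at most $\eta$. Each ball $B_{R/4}(\xi)$, $\xi\in X$, is disjoint from $B_{R/4}(k)$ and carries mass at least $M_0/8$, so $\dist(k,X)\geq8R$. For $X'=X\cup\{k\}$ we obtain $\Phi_{X'}-\Phi_X\geq(R^2-36)M_0>2C_0$, again contradicting \eqref{almost}.
\end{proof}

The next lemma says that $Z\setminus S$ contains no isolated clump.

\begin{lem}
\label{light}
If $\alpha$ is small enough, then
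\begin{equation}
\label{exposed}
\iint_{x\in Z}\big(\one_{|z|\leq12}+|\nabla W(z)|\big)\,\rho\rho\leq C(A+s).
\end{equation}
\end{lem}
\begin{proof}
Let $x\in Z\setminus S$. Denote by $a$ and $a'$ the masses of $\rho$ in $B_1(x)$ and in $B_{37}(x)\setminus B_1(x)$. Let $k\in\Lambda$ be closest to $x$ and put $Y'=(Y\setminus B_{24}(k))\cup\{k\}$. The pair $(X,Y')$ is admissible, and $\Psi_{X,Y'}-\Psi_{X,Y}$ involves only the values of $\rho$ in $B_{37}(x)$.

On $B_1(x)$, we have $\sum_{y\in Y}b_6(\cdot-y)\leq34$ and $b_6(\cdot-k)\geq36-\frac98$. The first sum is at most $36$ everywhere. Together with \eqref{Tbounds}, maximality gives
\begin{equation*}
0\geq\Psi_{X,Y'}-\Psi_{X,Y}\geq\tfrac78a-36a'-C\alpha(a+a').
\end{equation*}
Thus $a\leq Ca'$ for small $\alpha$. Since $|\nabla W|$ is bounded, and bounded from below on $1\leq|z|\leq37$, we conclude that
\begin{equation*}
\int\big(\one_{|z|\leq12}+|\nabla W(z)|\big)\rho(x')\,dx'\leq C\int_{|z|\geq1}|\nabla W(z)|\rho(x')\,dx'.
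\end{equation*}
We integrate this against $\rho(x)$ over $Z\setminus S$. The points $x\in S$ contribute at most $Cs$ to \eqref{exposed}.
\end{proof}

Let $u_y$ be the potential of $(f_y,\sigma_{\tau(M_y)})$ for $y\in Y$, and let $v_k$ be the potential of $(\chi_k\rho,\beta)$ for $k\in K$. Define
\begin{equation}
\label{phi}
\begin{gathered}
\varphi_1=|x|^2+2\sum_{\xi\in X}b_R(x-\xi),\qquad\varphi_0=\varphi_1+\sum_{y\in Y}b_6(x-y),\\
\varphi=\varphi_0-\sum_{y\in Y}\theta_yu_y-\sum_{k\in K}\chi_kv_k.
\end{gathered}
\end{equation}
The function $\varphi_1$ is convex, $\varphi=\varphi_0=\varphi_1$ on $H$, $|\nabla(\varphi-\varphi_0)|\leq C\alpha$ and $|\nabla(\varphi-\varphi_1)|\leq C$. The supports of $\nabla\theta_y$ and $\chi_k$ lie in $Z$.

\begin{lem}
\label{key}
If $\alpha$ is small enough and \eqref{lightmass} holds, then
\begin{equation*}
\int\nabla\varphi\cdot j\leq-c(A+\Pi)+C\int_S\big(\rho+P(\rho)\big),\qquad\sum_{y\in Y}\Big|\int\nabla\theta_y\cdot j\Big|\leq C(A+\Pi+s).
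\end{equation*}
\end{lem}
\begin{proof}
Write $P=P(\rho)$ and $\bar s=\int_S(\rho+P)$. The second estimate follows from $\int\nabla\theta_y\cdot j=\int P\Delta\theta_y-\int\rho\nabla\theta_y\cdot\nabla W\ast\rho$ and \eqref{exposed}. For the first, we treat the two terms in \eqref{weak} separately.

\emph{Step 1: the pressure.} By \eqref{parts},
\begin{equation*}
\begin{aligned}
\int\nabla(\theta_yu_y)\cdot\nabla P&=\int\nabla u_y\cdot\nabla(\theta_yP)-\int(2\nabla u_y\cdot\nabla\theta_y+u_y\Delta\theta_y)P\\
&\leq-\int\theta_yP\Delta u_y+C\alpha\int_{\supp\nabla\theta_y}P.
\end{aligned}
\end{equation*}
The same holds for $\chi_kv_k$. Let $Z_2=\{x\notin H:\dist(x,Y)\geq5\}$, and split $\Pi=\Pi_1+\Pi_2$ with $\Pi_2=\int_{Z_2}P$. We have $\Delta\varphi_0=0$ on $H$, $\Delta\varphi_0=N$ on $B_5(y)\setminus S$ for $y\in Y$, and $\Delta\varphi_0\leq5N$ everywhere. Using also $\theta_yP\geq P(f_y)$, we obtain
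\begin{equation*}
-\int\nabla\varphi\cdot\nabla P\leq\sum_{y\in Y}\int(N-\Delta u_y)P(f_y)+5N\Pi_2-\sum_{k\in K}\int\chi_kP\Delta v_k+C\alpha\Pi+C\bar s.
\end{equation*}

Let $a_k=\int\chi_k\rho\leq M_0$ and consider a point at which $\chi_k=1$ and $\rho>0$. If $\rho\geq6^Na_k/|B_\alpha|$ there, then \eqref{MA} gives $\Delta v_k\geq N(\det D^2v_k)^{1/N}\geq6N$, up to a null set. Otherwise, $6NP\leq\alpha a_k\rho$ by \eqref{tau0} and $\varepsilon a_k^{m-2}\leq\tau_0$. Hence
\begin{equation*}
6N\int_{\{\chi_k=1\}}P\leq\int\chi_kP\Delta v_k+\alpha a_k^2.
\end{equation*}
The sets $\{\chi_k=1\}$, $k\in K$, cover $Z_2\setminus S$, and $\sum_ka_k^2\leq C(A+s)$ by \eqref{exposed}. Therefore
\begin{equation}
\label{step1}
-\int\nabla\varphi\cdot\nabla P\leq\sum_{y\in Y}\int(N-\Delta u_y)P(f_y)-N\Pi_2+C\alpha(A+\Pi)+C\bar s.
\end{equation}

\emph{Step 2: the attraction.} Put $\hat z_y=\nabla u_y(x)-\nabla u_y(x')$ and $\Theta=\sum_y\theta_y(x)\theta_y(x')\in[0,1]$. We claim that, for almost all $x,x'\notin S$,
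\begin{equation}
\label{pair}
\begin{aligned}
\big(\nabla\varphi(x)-\nabla\varphi(x')\big)\cdot\nabla W(z)\geq{}&\sum_{y\in Y}\theta_y(x)\theta_y(x')(z-\hat z_y)\cdot\nabla W(z)\\
&+(1-\Theta)\one_\Gamma|\nabla W(z)|\\
&-C\alpha\big(\one_\Gamma+\one_Z(x)+\one_Z(x')\big)|\nabla W(z)|.
\end{aligned}
\end{equation}
If $x,x'\in H$, the right-hand side vanishes and the left-hand side is non-negative by the convexity of $\varphi_1$. If $x$ and $x'$ lie in the same ball $B_3(y)$, $y\in Y$, then $\Theta=1$ and the left-hand side equals $(z-\hat z_y)\cdot\nabla W(z)$.

In all other cases, at least one of the three indicator functions in the last line equals $1$. That line then absorbs all terms containing $u_y$ or $v_k$. Since $z\cdot\nabla W(z)\geq\one_\Gamma|\nabla W(z)|$, it suffices to show that
\begin{equation*}
\big(\nabla\varphi_0(x)-\nabla\varphi_0(x')\big)\cdot z\geq|z|^2.
\end{equation*}
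If $x,x'\notin H$, the functions $b_R(\cdot-\xi)$ vanish near both points, and the inequality follows from the convexity of $\frac12|x|^2+\sum_yb_6(x-y)$. If $x\in B_{R/4}(\xi)$ with $\xi\in X$ and $x'\notin H$, then $\nabla\varphi_0(x)=2\xi$, $|\nabla\varphi_0(x')-2x'|\leq6$ and $|z|\geq2R$. The left-hand side is then at least $2|z|^2-(R/2+6)|z|\geq|z|^2$. By symmetry, this proves \eqref{pair}.

If $x$ or $x'$ lies in $S$, the left-hand side of \eqref{pair} is at least $-C$, because $\varphi_1$ is convex and $|\nabla(\varphi-\varphi_1)|\leq C$. The right-hand side is at most $C$. Using \eqref{exposed}, we find that the last term in \eqref{weak}, including its sign, is at most
\begin{equation}
\label{step2}
-\frac12\sum_{y\in Y}\iint(z-\hat z_y)\cdot\nabla W(z)\,f_yf_y-\frac12\iint_\Gamma(1-\Theta)|\nabla W(z)|\,\rho\rho+C\alpha A+Cs.
\end{equation}

\emph{Step 3: summation.} We add \eqref{step1} and \eqref{step2} and apply Lemma \ref{clump} to each non-zero $f_y$, which is allowed by \eqref{lightmass}. We have
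\begin{gather*}
\sum_y\int_ZP(f_y)\geq\Pi_1,\qquad\sum_y\iint_{|z|\geq1}f_yf_y\geq c\iint_\Gamma\Theta|\nabla W(z)|\,\rho\rho,\\
\sum_yM_y\int_Zf_y\leq C(A+s),
\end{gather*}
the last by \eqref{exposed}. Hence $\int\nabla\varphi\cdot j\leq-(c-C\alpha)(A+\Pi)+C\bar s$, and we choose $\alpha$ small.
\end{proof}

\begin{thm}
\label{lyapunov}
Along a solution of \eqref{eq1}, the function $F[\rho(t)]$ is locally absolutely continuous. In case \ref{case2} of Theorem \ref{mainthm} it is non-increasing. In case \ref{case1}, we have $\frac{d}{dt}F[\rho(t)]\leq C'D[\rho(t)]$ for almost every $t\geq1$. In both cases, the second moment is bounded uniformly in time.
\end{thm}
\begin{proof}
Fix $t$, a maximizing pair for $\rho=\rho(t)$, and the corresponding function $\varphi$ from \eqref{phi}. Let $\tilde\rho=\rho(t')$ for another time $t'$, and put $\tilde M_y=\int\theta_y\tilde\rho$. If $M_y,\tilde M_y>0$, then \eqref{Tbounds} and Lemma \ref{small} give
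\begin{equation*}
\begin{aligned}
\big|T(\theta_y\tilde\rho,\sigma_{\tau(\tilde M_y)})-T(\theta_y\tilde\rho,\sigma_{\tau(M_y)})\big|&\leq6\alpha\tilde M_y\min\big\{2,(m-2)|\log(\tilde M_y/M_y)|\big\}\\
&\leq C\alpha|M_y-\tilde M_y|.
\end{aligned}
\end{equation*}
For the last step, use the first entry of the minimum if $\tilde M_y\geq2M_y$, and the second otherwise. The pair $(X,Y)$ competes in the definition of $F[\tilde\rho]$, so \eqref{dual} yields
\begin{equation}
\label{difference}
F[\rho]-F[\tilde\rho]\leq\int\varphi(\rho-\tilde\rho)+C\alpha\sum_{y\in Y}\Big|\int\theta_y(\rho-\tilde\rho)\Big|.
\end{equation}
Terms with $M_y\tilde M_y=0$ are covered by \eqref{dual} alone.

We have $|\nabla\varphi-2x|\leq C'$, and the $\theta_y$ have disjoint supports. Hence the right-hand side of \eqref{difference} is at most $C'$ times the integral of $(1+|x|)|j|$ over $\R^N$ and over the times between $t$ and $t'$. The map $t\mapsto(1+|x|)j(t)$ is locally integrable with values in $L^1$, by the Cauchy--Schwarz inequality and Lemma \ref{known}. Interchanging $t$ and $t'$, we see that $F[\rho(t)]$ is locally absolutely continuous.

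Let $t$ be a Lebesgue point of this map at which $F[\rho(t)]$ is differentiable and $D[\rho(t)]<\infty$. We divide \eqref{difference} by $t-t'$ and let $t'\nearrow t$ to get
\begin{equation}
\label{derivative}
\frac{d}{dt}F[\rho(t)]\leq\int\nabla\varphi\cdot j+C\alpha\sum_{y\in Y}\Big|\int\nabla\theta_y\cdot j\Big|.
\end{equation}
If \eqref{lightmass} holds, Lemma \ref{key} bounds this by $C\int_S(\rho+P(\rho))\leq C's$, after a last reduction of $\alpha$ in terms of $G$, $N$ and $m$.

In case \ref{case2}, \eqref{lightmass} is trivial and $s=0$, so $F$ is non-increasing. In case \ref{case1}, let $t\geq1$. If $D[\rho(t)]\leq d_0$, the asserted inequality follows from Lemma \ref{heavy}. If $D[\rho(t)]>d_0$, then \eqref{virial} shows that the right-hand side of \eqref{derivative} is at most
\begin{equation*}
2N\int P(\rho)+C'\|j\|_{L^1}\leq C'\big(1+D[\rho]^{1/2}\big)\leq C'D[\rho].
\end{equation*}
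The moment bound follows from \eqref{Fbounds} and Lemma \ref{known}(ii).
\end{proof}

\section{Quadratic diffusion in the whole subcritical range}
\label{quadratic}
In this section, $m=2$ and $0<\varepsilon<1$. Constants may depend on $G$, $N$, $\varepsilon$ and the solution.

\begin{lem}
\label{coercive}
For all $\rho\in\mathcal K$ with $D[\rho]<\infty$, we have $2E[\rho]+c\|\rho\|_{L^2}^2\leq C\|j\|_{L^1}$.
\end{lem}
\begin{proof}
Fix $\kappa\in(\varepsilon,1)$ and tile $\R^N$ by cubes $Q$ whose side length $L$ is so large that $\iint_{Q\times Q}G(z)\geq\frac{1+\kappa}2|Q|$. Let $\Omega=\{\kappa\rho>G\ast\rho\}$. Symmetrizing in $x$ and $x'$, we obtain
\begin{equation*}
\kappa|Q|\geq\iint_{(Q\cap\Omega)^2}G(z)\frac{\rho(x')}{\rho(x)}\geq\iint_{(Q\cap\Omega)^2}G(z)\geq\frac{1+\kappa}2|Q|-2|Q\setminus\Omega|.
\end{equation*}
Thus $|Q\setminus\Omega|\geq\frac{1-\kappa}4|Q|$. Put $a_Q=\int_Q\rho$ and $\gamma=(1-\varepsilon/\kappa)g(L\sqrt N)$, and define on $Q$
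\begin{equation*}
w=(\varepsilon\rho-G\ast\rho+\gamma a_Q)_+.
\end{equation*}
Since $G\ast\rho\geq g(L\sqrt N)a_Q$ on $Q$, we have $w\leq\varepsilon\rho$, and $w=0$ on $Q\setminus\Omega$. On $Q\cap\Omega$, the density $\rho$ is bounded away from zero. Hence $w^2\in W^{1,1}(Q)$ and $|\nabla w^2|\leq2\varepsilon|j|$. Poincar\'e's inequality for functions vanishing on a fixed fraction of $Q$ gives $\int_Qw^2\leq C\int_Q|j|$. Consequently, for every $\eta>0$,
\begin{equation}
\label{co1}
\begin{aligned}
2E[\rho]=\int\rho(\varepsilon\rho-G\ast\rho)&\leq\sum_Q\Big(\int_Q\rho w-\gamma a_Q^2\Big)\\
&\leq\eta\|\rho\|_{L^2}^2+C_\eta\|j\|_{L^1}-\gamma\sum_Qa_Q^2.
\end{aligned}
\end{equation}

Next, $\rho\leq2a_Q/|Q|$ on at least half of $Q$, so Poincar\'e's inequality also gives $\int_Q\rho^2\leq Ca_Q^2+C\int_Q|\nabla\rho^2|$. Moreover, $\frac\varepsilon2|\nabla\rho^2|\leq|j|+\rho\,(|\nabla G|\ast\rho)$. We split $|\nabla G|$ into a bounded function with compact support and a function with small $L^1$ norm. This shows that $\int\rho\,(|\nabla G|\ast\rho)\leq\eta'\|\rho\|_{L^2}^2+C_{\eta'}\sum_Qa_Q^2$ for every $\eta'>0$. Taking $\eta'$ small, we get
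\begin{equation*}
\|\rho\|_{L^2}^2\leq C\sum_Qa_Q^2+C\|j\|_{L^1}.
\end{equation*}
The lemma follows from this and \eqref{co1} with small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodecay}]
Suppose that $E[\rho(t)]\geq0$ for all $t$. By Lemma \ref{coercive}, $E+\|\rho\|_{L^2}^2\leq CD^{1/2}$ for almost all $t\geq1$. Hence $\frac{d}{dt}E\leq-cE^2$ and $E[\rho(t)]\leq C/t$. It follows that $\int_t^{2t}D\leq C/t$, and therefore
\begin{equation}
\label{dyadic}
\int_t^{2t}\|\rho(t')\|_{L^2}^2\,dt'\leq C\qquad\text{for all }t\geq1.
\end{equation}
By \eqref{virial}, $\int|x|^2\rho(t)\leq C\log t$ for $t\geq2$. So half of the mass lies in a ball of radius $C(\log t)^{1/2}$, and $\|\rho(t)\|_{L^2}^2\geq c(\log t)^{-N/2}$. This contradicts \eqref{dyadic}.

Thus $E_0\coloneqq-E[\rho(t_0)]>0$ for some $t_0\geq1$. For $t\geq t_0$, we have $\|\rho\|_{L^2}^2\geq\iint G(z)\rho\rho\geq2E_0$. If $r$ is so large that $g(r)\leq E_0$, we infer that
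\begin{equation}
\label{concentration}
\iint_{|z|\leq r}\rho\rho\geq\frac{E_0}{G(0)}\eqqcolon2\delta\qquad\text{for all }t\geq t_0.
\end{equation}
Hence some ball of radius $r$ carries mass at least $\delta$ at each time $t\geq t_0$. The last assertion follows from Lemma \ref{limit}, applied along times $t_n\to\infty$ with $D[\rho(t_n)]\to0$.
\end{proof}

On the line, a single clump separates the remaining mass into two parts, and this suffices for tightness. Let $N=1$ and $\int x\rho=0$. Take $r>2R_0$ and $\delta$ as in \eqref{concentration}. Choose $b\in C_c^\infty(-2r,2r)$ with values in $[0,1]$ and $b=1$ on $[-r,r]$, and put $h(q)=(q-\delta)_+^2$. Let $\psi$ be a smooth non-decreasing function with $\psi'$ supported in $\{2r\leq|x|\leq3r\}$. We define
\begin{gather*}
n(y)=\int b(x-y)\rho(x)\,dx,\qquad J_\psi(y)=\int x\,\psi(x-y)\rho(x)\,dx,\\
L_\psi(t)=\int h(n(y))J_\psi(y)\rho(y)\,dy.
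\end{gather*}
We fix one odd function $\psi_0$ of this type with $\psi_0=1$ on $[3r,\infty)$.

\begin{lem}
\label{line}
The first moment $m_1(t)=\int|x|\rho(t)$ is bounded, and every $L_\psi(t)$ converges as $t\to\infty$.
\end{lem}
\begin{proof}
Let $t\geq t_0$, $\Sigma=\{(x,y):n(y)\geq\delta,\ r\leq|x-y|\leq3r\}$ and $s=\iint_\Sigma\rho(x)\rho(y)\,dx\,dy$. A maximal $4r$-separated subset $\{y_i\}$ of $\{n\geq\delta\}$ has at most $1/\delta$ points. Both points of a pair in $\Sigma$ lie in one of the intervals $B_{7r}(y_i)$, but they cannot lie in a common interval of radius $R_0$. Lemma \ref{dust} therefore gives $s\leq CD[\rho]$.

By the continuity equation,
\begin{equation*}
\begin{aligned}
L_\psi'={}&\iint k(x,y)\big(j(x)\rho(y)-\rho(x)j(y)\big)\,dx\,dy\\
&+\int h(n(y))\Big(\int\psi(x-y)j(x)\,dx\Big)\rho(y)\,dy,
\end{aligned}
\end{equation*}
where $k(x,y)=h'(n(y))J_\psi(y)b'(x-y)+h(n(y))\,x\,\psi'(x-y)$. The kernel $k$ vanishes outside $\Sigma$. If $n(y)\geq\delta$, then $|y|\leq2r+m_1/\delta$, so $|k|\leq C(1+m_1)$. The first term is thus at most $C(1+m_1)(sD)^{1/2}$. Since $\psi$ is non-decreasing, \eqref{weak} gives $\int\psi(x-y)j(x)\,dx\leq\int\psi'(x-y)P(\rho(x))\,dx$. The second term is thus at most $Cs$. Altogether,
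\begin{equation}
\label{gronwall}
L_\psi'\leq C(1+m_1)D[\rho].
\end{equation}

As the center of mass is zero,
\begin{equation*}
J_{\psi_0}(y)=\frac12\iint(x-x')\big(\psi_0(x-y)-\psi_0(x'-y)\big)\,\rho\rho,
\end{equation*}
and the integrand is non-negative. If $n(y)\geq\delta$, we keep only the pairs with one point in $B_{2r}(y)$ and the other outside $B_{3r}(y)$. This gives $J_{\psi_0}(y)\geq\delta(\int|x-y|\rho-3r)$. Moreover, $|y|\leq\int|x-y|\rho$, so $m_1\leq2\int|x-y|\rho$. By \eqref{concentration} and Jensen's inequality, $\int h(n)\rho\geq\delta^2$. Hence
\begin{equation*}
L_{\psi_0}\geq\delta^3(m_1/2-3r)_+.
\end{equation*}
Since $D$ is integrable in time, \eqref{gronwall} and Gronwall's lemma show that $L_{\psi_0}$ and $m_1$ are bounded. Every $L_\psi$ is then bounded and satisfies $L_\psi'\leq CD$, so it converges.
\end{proof}

\section{Convergence to the stationary solution}
\label{convergence}
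\begin{proof}[Proof of Theorem \ref{mainthm}]
The bounds for the second moment follow from Theorem \ref{lyapunov} and \eqref{Fbounds}. For the convergence, we may assume that $\int x\rho_0=0$. In all three cases, the first moment is bounded, by Theorem \ref{lyapunov} or Lemma \ref{line}. Together with Lemma \ref{known}(iii), this implies that $\rho(t,x)\to0$ as $|x|\to\infty$ uniformly in $t\geq1$, and that $\{\rho(t):t\geq1\}$ is relatively compact in $L^1\cap L^\infty$. The energy is continuous on this space.

Choose $t_n\to\infty$ with $D[\rho(t_n)]\to0$. By Lemma \ref{limit}, a subsequence of $\rho(t_n)$ converges to a stationary solution, which now has mass one. Since the energy is monotone in time, $E[\rho(t)]\to E[\sigma_\varepsilon]$. Every limit point of $\rho(t)$ as $t\to\infty$ is therefore a minimizer of $E$, i.e.\ a translate of $\sigma_\varepsilon$. Hence there is a bounded function $x(t)$ with
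\begin{equation}
\label{modulo}
\rho(t)-\sigma_\varepsilon(\cdot-x(t))\to0\qquad\text{in }L^1\cap L^\infty.
\end{equation}
In the cases \ref{case1} and \ref{case2}, the second moment is bounded, so the center of mass passes to the limit and $x(t)\to0$.

In case \ref{case3}, we apply Lemma \ref{line} to $\psi_+=\max\{\psi_0,0\}$ and $\psi_-=\min\{\psi_0,0\}$. We have
\begin{equation*}
J_{\psi_-}(y)-J_{\psi_+}(y)=\int x\big(1-|\psi_0(x-y)|\big)\rho(x)\,dx.
\end{equation*}
This function is bounded by $m_1$. By \eqref{modulo}, it equals $x(t)+o(1)$ and $n(y)=1+o(1)$, uniformly for $|y-x(t)|\leq R_0$. Therefore $L_{\psi_-}(t)-L_{\psi_+}(t)=h(1)x(t)+o(1)$. Since $h(1)>0$ and the left-hand side converges, so does $x(t)$.
\end{proof}

\section{Discussion of the remaining case}
\label{discussion}
One would like to have convergence whenever $m\geq2$ and a stationary solution exists. For $1<m<2$ the picture is different: uniqueness can fail \cite{DYY}, and solutions which spread despite the presence of a stationary solution are observed numerically in \cite{BFH}. For $m\geq2$, Theorem \ref{mainthm} leaves only the case
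\begin{equation*}
m=2,\qquad N\geq2,\qquad\varepsilon_*<\varepsilon<1.
\end{equation*}
There, Theorem \ref{nodecay} shows that a clump with the stationary profile always forms along a sequence of times. Lemma \ref{dust} still applies, and the proof of \eqref{modulo} works for every tight solution. What we have not proved is that the clump collects all of the mass.

The restriction comes from scaling. A clump of mass $M$ has the effective diffusion coefficient $\varepsilon M^{m-2}$. For $m>2$, light stationary clumps are so narrow that they only see the region where $W$ is convex, which is what Lemma \ref{clump} needs, while heavy clumps are few and are controlled by the dissipation. For $m=2$, the shape of a stationary clump does not depend on its mass, so we need $\varepsilon$ itself to be small. The dissipation of $E$ does not replace this assumption in our argument, because it is cubic in $\rho$, whereas the derivative of the second moment is quadratic.

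Finally, our proof gives no rate of convergence. For $N=1$ and $\varepsilon_*<\varepsilon<1$, it also does not identify $x_\infty$ with the center of mass, since only the first moment is controlled.

\end{document}
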